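\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{oss}{{\bf Remark}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\uv}{\mathbf u}
\newcommand{\uhat}{\hat{\mathbf u}}
\newcommand{\m}{\mathbf m}
\newcommand{\h}{\mathbf h}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Hydrodynamic Limit beyond Shocks for an Anharmonic Chain\\ with Noise of Strength $N^{1/5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a chain of $N$ anharmonic springs, pinned at one end and pulled at the other, with a conservative heat bath of strength $\sigma$. For initial data of arbitrary size, its hyperbolic limit beyond shocks was known when $N^{1/2}\ll\sigma\ll N$. We extend this range to $cN^{1/5}\le\sigma\ll N$. The profiles of stretch and momentum are tight in the strong $L^s$ topology, $s<2$, and their limits solve the isothermal Euler equations together with the boundary conditions. The proof applies compensated compactness to the conditional mean of the configuration given a sequence of noisy observations, made whenever the conditional covariance becomes large. We also show that the limits satisfy the Clausius inequality almost surely.
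\end{abstract}

\section{Introduction}

In the hyperbolic scaling, the conserved quantities of a particle system are expected to follow conservation laws whose solutions develop shocks. The relative entropy method \cite{Yau,OVY,EO} proves this up to the first shock, and coupling covers all times for attractive systems with one conserved quantity \cite{Rez}. For two conserved quantities and data of arbitrary size, the available tool is the stochastic compensated compactness of Fritz \cite{Fritz} and Fritz and T\'oth \cite{FT}. It requires the noise to be accelerated by a factor $\sigma$ with
\begin{equation}\label{eq:old}
N^{1/2}\ll\sigma\ll N ,
\end{equation}
where $N$ is the size of the system. The upper bound makes the viscosity vanish in the limit. The lower bound is imposed by the method.

We study the isothermal anharmonic chain subject to a boundary force $\bar\tau(t)$. Its macroscopic equation is the p-system
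\begin{equation}\label{eq:psystem}
\begin{cases}\partial_t r-\partial_x p=0\\ \partial_t p-\partial_x\tau(r)=0\end{cases}
\qquad p(t,0)=0,\quad \tau(r(t,1))=\bar\tau(t).
\end{equation}
Fritz \cite{Fritz} treated the infinite chain. Under \eqref{eq:old}, Marchesani and Olla \cite{MO1} proved that the limit profiles of the finite chain solve \eqref{eq:psystem} in the interior. In \cite{MO2}, again under \eqref{eq:old}, they added two thermostats at the ends and obtained the boundary conditions and the Clausius inequality in expectation.

We prove the limit for the dynamics of \cite{MO1} as soon as $\sigma\ge cN^{1/5}$, for any $c>0$. We also obtain the boundary conditions without additional thermostats, and the Clausius inequality with probability one. The potential may be a bounded perturbation of a convex one.

The exponent $1/2$ comes from evaluating Lax entropies on averages over blocks of a fixed length $l$. Thermal fluctuations contribute $N\sigma/l^3$ to the entropy production, and the replacement of the currents contributes $l/\sigma$. Both are small only if $\sigma^2\gg N$. The mean of the configuration has no thermal fluctuations, but it satisfies no closed equation, since the law may be a mixture of different profiles. We therefore use a \emph{conditional} mean. Whenever the conditional covariance reaches a fixed level $S$, we observe the most uncertain linear statistic, with a Gaussian error. This does not affect the dynamics. Each observation raises the relative entropy, but for large $S$ it raises the free energy of the conditional mean by much more. Comparing the two balances bounds the total effect of all observations. The covariance bound then gives a one-block estimate on blocks adapted to the local Dirichlet form.

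Reducing correlations by conditioning, at a small cost in entropy, is the idea of pinning lemmas and of stochastic localization \cite{Mon,Eldan,EM}. Conditioned hydrodynamic fields have been studied in physics in \cite{GMV}. Our one-block estimate is related to the second order Boltzmann--Gibbs principle \cite{GJ} and is proved with Stein kernels \cite{Stein}. As in \cite{Fritz,MO1}, the Young measures are reduced by Shearer's theorem \cite{Shearer}. The Clausius inequality is deduced from Jarzynski's identity \cite{Jar}.

One would like to take $\sigma$ independent of $N$. We do not reach this case, and the last remark of Section \ref{sec:model} describes the obstacle. We also do not prove uniqueness of the limit or a local entropy inequality.

\section{The Model and the Main Theorem}\label{sec:model}

A configuration is $\omega=(\uv_1,\dots,\uv_N)\in\R^{2N}$, where $\uv_i=(r_i,p_i)$ consists of the stretch of the $i$-th spring and the momentum of the $i$-th particle. The potential $V$ is smooth, and for some positive constants
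\begin{equation}\label{eq:V}
V=V_0+V_1,\qquad c_1\le V_0''\le c_2,\qquad |V_1|+|V_1''|\le c_2 .
\end{equation}
For $b\in\R^N$ put $\nabla b_j=b_{j+1}-b_j$, $1\le j<N$, and let $\Delta=-\nabla^\intercal\nabla$ be the Neumann Laplacian. We write $|\cdot|$ for the Euclidean norm. Fix $T,\beta>0$ and a Lipschitz function $\bar\tau$ on $[0,T]$. In macroscopic time the dynamics of \cite{MO1} is
\begin{equation}\label{eq:SDE}
\begin{aligned}
dr_i&=N(p_i-p_{i-1})\,dt+N\sigma\,\Delta V'(r)_i\,dt+\sqrt{2N\sigma/\beta}\,(\nabla^\intercal d\tilde w)_i,\\
dp_i&=N\big(V'(r_{i+1})-V'(r_i)\big)dt+N\sigma\,\Delta p_i\,dt+\sqrt{2N\sigma/\beta}\,(\nabla^\intercal dw)_i ,
\end{aligned}
\end{equation}
with the conventions $p_0=0$ and $V'(r_{N+1})=\bar\tau(t)$. Here $w,\tilde w$ are independent Brownian motions in $\R^{N-1}$. If $\bar\tau$ equals a constant $a$, the probability measure
\[
\lambda^N_a(d\omega)\propto\exp\Big(-\beta\sum_i\big(p_i^2/2+V(r_i)-ar_i\big)\Big)d\omega
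\]
is stationary. Define
\[
G(a)=\beta^{-1}\log\int e^{\beta(ar-V(r))}dr,\qquad F(r)=\sup_a\{ar-G(a)\},\qquad \tau=F'.
\]
By Lemma \ref{lem:stein}, $G''$ and $\tau'$ lie between two positive constants. As in \cite{MO2,MO3}, we require of the tension that
\begin{equation}\label{eq:tau}
\tau''(r)\ne0\ \text{ for all }r,\qquad \tau'',\tau'''\in L^2(\R)\cap L^\infty(\R).
\end{equation}
For the potential of \cite{MO1} these properties are the subject of \cite[Appendix A]{MO1}. The initial law $\mu_0^N$ is assumed to have relative entropy
\begin{equation}\label{eq:H0}
H(\mu_0^N|\lambda_0^N)\le C_0N .
\end{equation}
We say that it has \emph{profile} $\uv_0=(r_0,p_0)\in L^2(0,1)^2$ if $N^{-1}\sum_i g(i/N)\uv_i(0)\to\int_0^1g\uv_0\,dx$ in probability for every continuous $g$.

Take any integers $l=l(N)$ with $l\to\infty$ and $l/N\to0$. Divide $\{1,\dots,N\}$ into intervals of between $l$ and $2l$ sites. For $(t,x)\in Q_T=(0,T)\times(0,1)$, let $\uhat_N(t,x)$ be the average of $\uv_i(t)$ over the interval containing $\lceil Nx\rceil$.

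\begin{defn}\label{def:weak}
Test functions are pairs $\varphi,\psi\in C^2(\overline{Q_T})$ that vanish at $t=T$ and satisfy $\varphi(t,1)=\psi(t,0)=0$. For $\uv=(r,p)$ set
\[
\mathcal W(\uv)=\int_{Q_T}\big(r\partial_t\varphi-p\partial_x\varphi+p\partial_t\psi-\tau(r)\partial_x\psi\big)dx\,dt+\int_0^T\bar\tau(t)\psi(t,1)\,dt .
\]
We call $\uv\in L^2(Q_T)^2$ a \emph{weak solution} of \eqref{eq:psystem} if $\mathcal W(\uv)=0$ for all test functions vanishing at $t=0$. It has \emph{initial datum} $\uv_0$ if $\mathcal W(\uv)+\int_0^1(r_0\varphi(0,x)+p_0\psi(0,x))dx=0$ for all test functions.
\end{defn}

This is the formulation of \cite{MO2}, and it includes both boundary conditions.

\begin{theorem}[Main theorem]\label{thm:main}
Assume \eqref{eq:V}, \eqref{eq:tau}, \eqref{eq:H0} and
\begin{equation}\label{eq:sigma}
\liminf_{N\to\infty}\frac{\sigma}{N^{1/5}}>0,\qquad \lim_{N\to\infty}\frac\sigma N=0 .
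\end{equation}
For every $1\le s<2$, the laws of $\uhat_N$ are tight in the norm topology of $L^s(Q_T)^2$. Every limit point $\mathfrak Q$ is concentrated on weak solutions of \eqref{eq:psystem}. If $\mu_0^N$ has profile $\uv_0$, these solutions have initial datum $\uv_0$.
\end{theorem}

\begin{oss}
By the energy bound \eqref{eq:energy} below, the empirical measures $N^{-1}\sum_i\uv_i(t)\delta_{i/N}(dx)dt$ have the same limits in law as $\uhat_N\,dx\,dt$. Thus Theorem \ref{thm:main} contains \cite[Theorem 2.2]{MO1}.
\end{oss}

The free energy, the length and the work associated with a solution are
\begin{gather*}
\mathcal F(\uv)=\int_0^1\Big(\frac{p^2}2+F(r)\Big)dx,\qquad \mathcal L(t)=\int_0^1r(t,x)\,dx,\\
W(t)=\bar\tau(t)\mathcal L(t)-\bar\tau(0)\int_0^1r_0\,dx-\int_0^t\bar\tau'(s)\mathcal L(s)\,ds .
\end{gather*}
We also put $I_t(\uv)=\mathcal F(\uv)-\bar\tau(t)\int_0^1r\,dx+G(\bar\tau(t))$.

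\begin{theorem}\label{thm:thermo}
In Theorem \ref{thm:main}, $\mathfrak Q$ is concentrated on $L^\infty(0,T;L^2(0,1)^2)$. Suppose further that $\mu_0^N$ has profile $\uv_0$ and that $N^{-1}H(\mu_0^N|\lambda^N_{\bar\tau(0)})\to\beta I_0(\uv_0)$, as is the case for local Gibbs measures. Then, $\mathfrak Q$-almost surely,
\begin{equation}\label{eq:clausius}
\mathcal F(\uv(t))-\mathcal F(\uv_0)\le W(t)\qquad\text{for almost every }t\in[0,T].
\end{equation}
\end{theorem}

\begin{oss}
The exponent $1/5$ has the following heuristic meaning. If the dissipation is spread evenly along the chain, it enforces equilibrium on blocks of $\ell=(\sigma N)^{1/3}$ sites. A thermal fluctuation of such a block has amplitude $\ell^{-1/2}$. The nonlinearity deforms it in a microscopic time $\ell^{3/2}$, and the noise damps it in a time $\ell^2/\sigma$. These times agree when $\sigma=N^{1/5}$. For weaker noise the relevant fluctuations lie in the KPZ regime described in \cite{Spohn}, and estimates based on the Dirichlet form alone no longer seem sufficient.
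\end{oss}

\section{The Hydrodynamic Limit}

Multiplying $\omega$ by $\sqrt\beta$ and replacing $V$ by $\beta V(\cdot/\sqrt\beta)$, we may take $\beta=1$. Let $N\ge8$ be so large that $1\le\sigma\le N/4$. The positive constants $c,C$ may depend on $V,\bar\tau,T,C_0$ and on an upper bound for $N\sigma^{-5}$, but not on $N$. Until the parameter $S$ introduced below is fixed, constants that depend on it are written $C_S$.

\subsection{Approximate Solutions}

For a probability measure $\pi$ on $\R^{2N}$ with finite second moment, define
\[
\m_i=(\rho_i,v_i)=\big(\pi(r_i),\pi(p_i)\big),\qquad \alpha_i=\pi(V'(r_i)),\qquad e_i=\alpha_i-\tau(\rho_i).
\]
If $\pi$ evolves according to \eqref{eq:SDE}, then, with $v_0=0$ and $\alpha_{N+1}=\bar\tau(t)$,
\begin{equation}\label{eq:mean}
\dot\rho_i=N(v_i-v_{i-1})+N\sigma\Delta\alpha_i,\qquad \dot v_i=N(\alpha_{i+1}-\alpha_i)+N\sigma\Delta v_i .
\end{equation}
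Apart from the defect $e$, this is a viscous approximation of \eqref{eq:psystem}.

With $f=d\pi/d\lambda_a^N$, the Dirichlet form is $\D=\sum_{j<N}\D_j$, where
\[
\D_j(\pi)=\int\frac{(\partial_{r_{j+1}}f-\partial_{r_j}f)^2+(\partial_{p_{j+1}}f-\partial_{p_j}f)^2}{f}\,d\lambda^N_a .
\]
It does not depend on $a$. Denote by $\|\cdot\|_\pi$ the norm of $L^2(\pi)$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:ibp}
\Big|\pi\Big(\big(V'(r_{j+1})-V'(r_j)\big)\Phi-(\partial_{r_{j+1}}-\partial_{r_j})\Phi\Big)\Big|\le\sqrt{\D_j}\,\|\Phi\|_\pi
\end{equation}
whenever $\Phi\in C^1$ and the displayed derivative grow at most linearly. The same holds with $p$ and $\partial_p$ in place of $V'(r)$ and $\partial_r$.

Let $H_t(\pi)=H(\pi|\lambda^N_{\bar\tau(t)})$. We use the usual entropy production bound (see \cite[Section 3.3.1]{MO1} and \cite[Proposition 3.1]{MO2}): if $\pi_t$ evolves according to \eqref{eq:SDE} from a law of finite entropy at time $t_0$, then
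\begin{equation}\label{eq:entropy}
H_{t_1}(\pi_{t_1})+N\sigma\int_{t_0}^{t_1}\D(\pi_t)\,dt\le H_{t_0}(\pi_{t_0})+C\int_{t_0}^{t_1}\big(N+|\m(\pi_t)|^2\big)dt .
\end{equation}
The last integrand bounds $-\bar\tau'\sum_i(\rho_i-G'(\bar\tau))$, which comes from the variation of the reference measure. The entropy inequality gives the first of the following bounds, and the second follows from \eqref{eq:H0}, \eqref{eq:entropy} and Gr\"onwall's lemma:
\begin{equation}\label{eq:energy}
\pi(|\omega|^2)\le C\big(N+H_t(\pi)\big),\qquad \sup_{t\le T}\E|\omega(t)|^2\le CN .
\end{equation}

We now define the observations. Fix $S\ge1$ and independent standard Gaussian variables $\xi_1,\xi_2,\dots$, independent of the chain. Start from $T_0=0$ and $\pi^0=\mu_0^N$. Given $T_{k-1}$ and $\pi^{k-1}$, let $\pi^{k-1}_t$ be the law at time $t$ of \eqref{eq:SDE} started from $\pi^{k-1}$ at time $T_{k-1}$, and set
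\[
T_k=T\wedge\inf\big\{t\in[T_{k-1},T]:\ \Cov(\pi_t^{k-1})\text{ has an eigenvalue}\ge S\big\}.
\]
If $T_k<T$, choose measurably a unit eigenvector $\theta_k$ for the largest eigenvalue at that time. This eigenvalue is at least $S$, by continuity. Put
\[
Y_k=\theta_k\cdot\omega(T_k)+\xi_k,\qquad \pi^k(d\omega)\propto e^{-(Y_k-\theta_k\cdot\omega)^2/2}\,\pi_{T_k}^{k-1}(d\omega).
\]
If $T_k=T$, no observation is made, and we put $Y_k=0$, $\pi^k=\pi^{k-1}_T$. Several observations may occur at the same time.

Let $\Y_k$ be the $\sigma$-field generated by $Y_1,\dots,Y_k$. Note that $T_{k+1}$ is $\Y_k$-measurable. By induction, using Bayes' formula and the Markov property, $\pi^k_t$ is the conditional law of $\omega(t)$ given $\Y_k$, for every $\Y_k$-measurable time $t\in[T_k,T]$. Hence the jumps
\[
\h_k=\m(\pi^k)-\m(\pi^{k-1}_{T_k})
\]
satisfy $\E[\h_k|\Y_{k-1}]=0$. They are square integrable because $\E\sup_t|\omega(t)|^2<\infty$. From now on $\pi_t=\pi^k_t$ for $T_k\le t<T_{k+1}$, so that $\Cov(\pi_t)\le S$ as a matrix.

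\begin{lem}\label{lem:obs}
Let $\varepsilon_S=S^{-1}\log(1+S)$. On the event $\{T_k<T\}$,
\[
\E\big[|\h_k|^2\big|\Y_{k-1}\big]\ge\frac S2,\qquad
\E\big[H_{T_k}(\pi^k)\big|\Y_{k-1}\big]\le H_{T_k}(\pi^{k-1}_{T_k})+\varepsilon_S\,\E\big[|\h_k|^2\big|\Y_{k-1}\big].
\]
\end{lem}

\begin{proof}
Condition on $\Y_{k-1}$, and let $s\ge S$ be the variance of $X=\theta_k\cdot\omega(T_k)$. Then
\[
\E|\h_k|^2\ge\Var\big(\E[X|Y_k]\big)\ge\frac{\Cov(X,Y_k)^2}{\Var Y_k}=\frac{s^2}{1+s}\ge\frac s2 .
\]
The mean increase of the relative entropy is the mutual information of $\omega(T_k)$ and $Y_k$, that is, the differential entropy of $Y_k$ minus that of $\xi_k$. Gaussian laws maximize entropy at fixed variance, so this is at most $\frac12\log(1+s)\le\varepsilon_Ss/2$.
\end{proof}

The next two theorems are proved in Section \ref{sub:estimates}. The first concerns a single measure and does not involve the dynamics.

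\begin{theorem}[One-block estimate]\label{thm:block}
Let $\pi$ have finite second moment and finite Dirichlet form. Then
\begin{equation}\label{eq:grad}
|\nabla\m_j|^2+|\nabla\alpha_j|^2\le C\D_j .
\end{equation}
If $\Cov(\pi)\le S$, then
\begin{equation}\label{eq:defect}
\max_i|e_i|\le C_S,\qquad |e|^2\le C_S\big(1+N^{1/3}\D^{2/3}\big),
\end{equation}
and, for all numbers $b_i\in[-1,1]$,
\begin{equation}\label{eq:replace}
\Big\|\frac1N\sum_ib_i\big(V'(r_i)-\tau(\rho_i)\big)\Big\|_\pi\le C_S\big(N^{-1/4}+(\D/N)^{1/6}\big).
\end{equation}
\end{theorem}

\begin{theorem}[Dissipation estimate]\label{thm:apriori}
Let $\A=\sigma\D+\sigma^{-1}|e|^2$, evaluated at $\pi_t$. There is $S$, independent of $N$, such that the number of observations is almost surely finite and
\begin{equation}\label{eq:apriori}
\E\Big[\int_0^T\A\,dt+\frac1N\sum_k|\h_k|^2\Big]\le C .
\end{equation}
\end{theorem}

Fix this $S$. Our approximate solution is
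\[
\m_N(t,x)=\m_{\lceil Nx\rceil}(\pi_t).
\]
Since $\{T_k\le t<T_{k+1}\}\in\Y_k$, the conditional law of $\omega(t)$ given $\pi_t$ is $\pi_t$. Let $P_N$ be the operator that averages a function of $x$ over the blocks defining $\uhat_N$. From \eqref{eq:energy} and $\Cov(\pi_t)\le S$ we get
\begin{equation}\label{eq:close}
\E\|\m_N\|^2_{L^2(Q_T)}\le C,\qquad \E\|\uhat_N-P_N\m_N\|^2_{L^2(Q_T)}\le 2ST/l .
\end{equation}

\begin{prop}\label{prop:weak}
For all test functions $\varphi,\psi$,
\[
\lim_{N\to\infty}\E\Big|\mathcal W(\m_N)+\frac1N\sum_i\big(\varphi(0,\tfrac iN)r_i(0)+\psi(0,\tfrac iN)p_i(0)\big)\Big|=0 .
\]
\end{prop}

\begin{proof}
Constants here may depend on $\varphi,\psi$. Put $\varphi_i(t)=\varphi(t,i/N)$ and $\psi_i(t)=\psi(t,(i-1)/N)$, so that $\varphi_N=\psi_1=0$. By \eqref{eq:SDE} and summation by parts,
\begin{align*}
0={}&\frac1N(\varphi\cdot r+\psi\cdot p)(0)+\int_0^T\Big[\frac1N(\dot\varphi\cdot r+\dot\psi\cdot p)+\bar\tau\psi_N\Big]dt\\
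&-\int_0^T\sum_{j<N}\big(p_j\nabla\varphi_j+V'(r_{j+1})\nabla\psi_j\big)dt-\sigma\int_0^T\big(\nabla\varphi\cdot\nabla V'(r)+\nabla\psi\cdot\nabla p\big)dt+\mathcal N ,
\end{align*}
where the stochastic integral $\mathcal N$ has variance $O(\sigma/N^2)$.

Consider $X=b\cdot\nabla V'(r)$ with $b=\sigma\nabla\varphi$. We have $|b|^2\le C\sigma^2/N$ and, including the two boundary entries, $|\nabla^\intercal b|^2\le C\sigma^2/N^2$. Apply \eqref{eq:ibp} with $\Phi=b_jX$ and sum over $j$. This gives
\[
\|X\|_{\pi_t}^2\le C|\nabla^\intercal b|^2+|b|\sqrt\D\,\|X\|_{\pi_t}.
\]
By \eqref{eq:apriori}, $\E\int_0^TX^2dt\le C\sigma/N\to0$. The term $\sigma\nabla\psi\cdot\nabla p$ is treated in the same way.

In the other time integrals, replacing $\uv_i$ by $\m_i$ costs $O(N^{-1/2})$ in expectation, by the covariance bound. Replacing $V'(r_i)$ by $\tau(\rho_i)$ costs $o(1)$, by \eqref{eq:replace} and \eqref{eq:apriori}. What remains differs from the expression in the statement by discretization errors of mean size $O(1/N)$.
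\end{proof}

\subsection{Convergence of the Empirical Process}

A \emph{Lax pair} is a pair $\eta,q\in C^2(\R^2)$ with $\partial_pq=-\partial_r\eta$ and $\partial_rq=-\tau'\partial_p\eta$. We call it \emph{bounded} if $\eta$, $q$ and the first and second derivatives of $\eta$ are bounded. We rely on the following result of \cite{Shearer}, which is used in this form in \cite[Section 3.2]{MO1} and \cite[Section 4]{MO3}.

\begin{theorem}[Shearer]\label{thm:shearer}
Suppose that $\tau'$ lies between two positive constants and that \eqref{eq:tau} holds. Let $\nu_{t,x}$ be the Young measure of a sequence bounded in $L^2(Q_T)^2$. Suppose that, for almost every $(t,x)$,
\begin{equation}\label{eq:tartar}
\nu_{t,x}(\eta_1q_2-\eta_2q_1)=\nu_{t,x}(\eta_1)\nu_{t,x}(q_2)-\nu_{t,x}(\eta_2)\nu_{t,x}(q_1)
\end{equation}
for all bounded Lax pairs. Then $\nu_{t,x}$ is almost everywhere a Dirac mass, and the sequence converges in $L^s(Q_T)^2$ for $1\le s<2$.
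\end{theorem}

\subsubsection{The Production of Lax Entropies}

\begin{lem}\label{lem:lax}
Let $(\eta,q)$ be a Lax pair such that $\eta$ has bounded second derivatives. For $1\le i<N$ set
\begin{gather*}
J_i=q(\rho_{i+1},v_i)+\tilde J_i,\\
\tilde J_i=-\partial_p\eta(\m_i)\,e_{i+1}-\sigma\big(\partial_r\eta(\m_i)\nabla\alpha_i+\partial_p\eta(\m_i)\nabla v_i\big).
\end{gather*}
Between observations, for $1<i<N$,
\begin{equation}\label{eq:lax}
\frac d{dt}\eta(\m_i)+N(J_i-J_{i-1})=N\mathcal R_i,\qquad\sum_i|\mathcal R_i|\le C_\eta\,\A ,
\end{equation}
where $C_\eta$ depends only on $\eta$ and $V$.
\end{lem}

\begin{proof}
As a function of $(\tau(r),p)$, the flux $q$ has the Lipschitz gradient $-(\partial_p\eta,\partial_r\eta)$. Expanding at $\m_i$, we find that $q(\rho_{i+1},v_i)-q(\rho_i,v_{i-1})$ equals
\[
-\partial_p\eta(\m_i)\big(\tau(\rho_{i+1})-\tau(\rho_i)\big)-\partial_r\eta(\m_i)(v_i-v_{i-1})+O\big(|\nabla\m_i|^2+|\nabla\m_{i-1}|^2\big).
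\]
Compute the derivative of $\eta(\m_i)$ from \eqref{eq:mean}, writing $\alpha=\tau(\rho)+e$. The first two terms above cancel. The terms containing $e$ or $\sigma$ combine with $\tilde J_i-\tilde J_{i-1}$ to give
\[
-\big(\partial_p\eta(\m_i)-\partial_p\eta(\m_{i-1})\big)(e_i+\sigma\nabla v_{i-1})-\big(\partial_r\eta(\m_i)-\partial_r\eta(\m_{i-1})\big)\sigma\nabla\alpha_{i-1}.
\]
By \eqref{eq:grad}, $\sum|\mathcal R_i|\le C_\eta(\D+\sigma\D+|e|\sqrt\D)\le C_\eta\A$.
\end{proof}

\begin{lem}\label{lem:murat}
Let $(\eta,q)$ be a bounded Lax pair. In distributions on $(0,T)\times(1/N,1-1/N)$,
\begin{equation}\label{eq:decomp}
\partial_t\eta(\m_N)+\partial_xq(\m_N)=\partial_xg_N+\zeta_N+\partial_tM_N ,
\end{equation}
where $\zeta_N$ is a measure and
\begin{gather*}
\|g_N\|_{L^2(Q_T)}^2\le C_\eta\frac\sigma N\int_0^T\A\,dt,\qquad |\zeta_N|(Q_T)\le C_\eta\Big(\int_0^T\A\,dt+\frac1N\sum_k|\h_k|^2\Big),\\
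\E\|M_N\|^2_{H^{1/4}(0,T;L^2(0,1))}\le C_\eta .
\end{gather*}
\end{lem}

\begin{proof}
Let $J(t,x)$ be the piecewise linear function of $x$ with $J(t,i/N)=J_i$. Put $g_N=q(\m_N)-J$ on the strip and $g_N=0$ elsewhere. By \eqref{eq:grad},
\[
\int_0^1g_N^2\,dx\le C_\eta N^{-1}(|e|^2+\sigma^2\D)=C_\eta\frac\sigma N\A .
\]
At the $k$-th observation, $\eta(\m_i)$ jumps by $\eta'(\m_i(\pi^{k-1}_{T_k}))\cdot\h_{k,i}+O(|\h_{k,i}|^2)$, where $\eta'$ is the gradient. The quadratic remainders and the terms $N\mathcal R_i$ in \eqref{eq:lax} form $\zeta_N$. The linear terms form
\[
M_N(t,x)=\sum_{k:\,T_k\le t}\eta'\big(\m_i(\pi^{k-1}_{T_k})\big)\cdot\h_{k,i},\qquad i=\lceil Nx\rceil .
\]
Since $T_k$ is $\Y_{k-1}$-measurable, this is a sum of martingale differences. Thus $\E\|M_N(t)\|_{L^2}^2\le C_\eta$ and, for $t<t'$,
\[
\E\|M_N(t')-M_N(t)\|_{L^2}^2\le\frac{C_\eta}N\,\E\sum_k1_{\{t<T_k\le t'\}}|\h_k|^2 .
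\]
Multiply by $(t'-t)^{-3/2}$ and integrate. The integral of this kernel over $\{0<t<T_k\le t'<T\}$ is bounded by a constant, so \eqref{eq:apriori} gives the last estimate.
\end{proof}

\subsubsection{Tightness and Identification of the Limit}

\begin{prop}\label{prop:tight}
The laws of $\m_N$ are tight in $L^s(Q_T)^2$ for $1\le s<2$.
\end{prop}

\begin{proof}
For each integer $R$, choose a countable set that is dense, for locally uniform convergence, among the bounded Lax pairs with $|\eta|+|q|\le R$. Enumerate all the chosen pairs as $(\eta_n,q_n)_{n\ge1}$, and let $M_N^n$ be the corresponding terms in \eqref{eq:decomp}. By dominated convergence, \eqref{eq:tartar} for these pairs implies \eqref{eq:tartar} for all bounded pairs.

Fix $\varepsilon>0$. By Markov's inequality there are constants $R_0,R_1,\dots$, independent of $N$, such that the event $\Omega_N$ on which
\[
\|\m_N\|_{L^2}^2+\int_0^T\A\,dt+\frac1N\sum_k|\h_k|^2\le R_0,\qquad \|M^n_N\|_{H^{1/4}(0,T;L^2)}\le R_n\quad(n\ge1)
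\]
has probability at least $1-\varepsilon$. Take any sequence $N\to\infty$ and any sample points in $\Omega_N$. We claim that the resulting deterministic sequence $\m_N$ has a subsequence converging in $L^s$.

Fix one of the pairs $(\eta_n,q_n)$. In \eqref{eq:decomp}, $\partial_xg_N\to0$ in $H^{-1}$ and $\zeta_N$ is bounded in total variation. For $\phi\in C_c^\infty(Q_T)$, the distributions $\phi\,\partial_tM_N=\partial_t(\phi M_N)-M_N\partial_t\phi$ are bounded in $H^{-3/4}(\R^2)$ and have a common compact support. They are therefore precompact in $H^{-1}$. The left side of \eqref{eq:decomp} is bounded in $W^{-1,\infty}$. By Murat's lemma, a sequence bounded in $W^{-1,\infty}$ that is the sum of a bounded sequence of measures and a precompact sequence in $H^{-1}_{loc}$ is itself precompact in $H^{-1}_{loc}$. The div-curl lemma now gives \eqref{eq:tartar} for the Young measure of a subsequence (see \cite[Section 16.2]{Daf} for both lemmas). Theorem \ref{thm:shearer} proves the claim.

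For each $N$ choose a compact set $\mathcal K_N\subset L^s$ containing $\m_N$ with probability at least $1-\varepsilon$. By the claim, $\bigcup_N(\mathcal K_N\cap\m_N(\Omega_N))$ is precompact. Its closure has probability at least $1-2\varepsilon$ under each of the laws.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The operators $P_N$ converge to the identity uniformly on compact subsets of $L^s$. By Proposition \ref{prop:tight} and \eqref{eq:close}, $\uhat_N-\m_N\to0$ in $L^s$ in probability. Hence the laws of $\uhat_N$ are tight and have the same limit points as those of $\m_N$. These are concentrated on $L^2$, by \eqref{eq:close} and Fatou's lemma. Since $\tau$ is Lipschitz, $\mathcal W$ is continuous on $L^s$. Proposition \ref{prop:weak}, applied to countable dense families of test functions, gives the identities of Definition \ref{def:weak}.
\end{proof}

\subsection{One-Block and Dissipation Estimates}\label{sub:estimates}

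In this section $S\ge1$ is again arbitrary.

\subsubsection{Block Estimates}

We begin with \eqref{eq:grad}. For $\nabla\alpha_j$ and $\nabla v_j$, take $\Phi=1$ in \eqref{eq:ibp} and in its analogue for $p$. For $\nabla\rho_j$, write $r_{j+1}=z+y$ and $r_j=z-y$. Let $\Phi(z,y)$ be the kernel $K$ of Lemma \ref{lem:stein} for the even potential $y\mapsto V(z+y)+V(z-y)$. It is bounded uniformly in $z$, and the integrand on the left of \eqref{eq:ibp} equals $y$. This proves \eqref{eq:grad}.

For an interval $\Lambda\subset\{1,\dots,N\}$, let $\D_\Lambda$ be the sum of the $\D_j$ with $j,j+1\in\Lambda$.

\begin{lem}\label{lem:block}
Suppose that $\Cov(\pi)\le S$, that $\Lambda$ has $\ell$ sites, and that $\ell^2\D_\Lambda\le1$. Then, for every $b\in\R^\Lambda$,
\[
\sum_{i\in\Lambda}e_i^2\le\frac{C_S}\ell,\qquad\Big\|\sum_{i\in\Lambda}b_i\big(V'(r_i)-\tau(\rho_i)\big)\Big\|_\pi\le C_S|b| .
\]
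\end{lem}

\begin{proof}
Sums run over $\Lambda$, and a bar denotes the average over $\Lambda$. We may assume $|b|\le1$, so that $\sum|b_i|\le\sqrt\ell$. By \eqref{eq:grad},
\begin{equation}\label{eq:flat}
|\rho_i-\bar\rho|^2\le C\ell\,\D_\Lambda\le C/\ell .
\end{equation}
Let $\gamma(dr)\propto e^{\tau(\bar\rho)r-V(r)}dr$. It has mean $\bar\rho$ and variance $1/\tau'(\bar\rho)$. Let $K_f$ and $K$ be its kernels from Lemma \ref{lem:stein}, and put
\[
Z_i=V'(r_i)-\tau(\bar\rho),\qquad\delta_i\Phi=Z_i\Phi-\partial_{r_i}\Phi .
\]
Thus $\delta_iK_f(r_i)=f(r_i)$. We can write $\delta_i-\bar\delta=\sum_j\kappa_{ij}(\delta_{j+1}-\delta_j)$ with constants $|\kappa_{ij}|\le1$, where $j$ runs over the bonds of $\Lambda$. Since $\sum_j\sqrt{\D_j}\le\ell^{-1/2}$, it follows from \eqref{eq:ibp} that
\begin{equation}\label{eq:exchange}
\Big|\pi\Big(\sum_i\delta_i\Phi_i\Big)-\pi\Big(\bar\delta\sum_i\Phi_i\Big)\Big|\le\ell^{-1/2}\max_{\kappa\in[-1,1]^\Lambda}\Big\|\sum_i\kappa_i\Phi_i\Big\|_\pi .
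\end{equation}
We apply this three times.

\emph{Step 1.} Take $\Phi_i=K(r_i)\bar Z$. Then
\[
\sum_i\delta_i\Phi_i=\bar Z\sum_i(r_i-\bar\rho)+O(1),\qquad
\bar\delta\sum_i\Phi_i=\bar Z^2\sum_iK(r_i)+O(1+|\bar Z|).
\]
Under $\pi$, the sum $\sum(r_i-\bar\rho)$ is centred and has variance at most $S\ell$. The right side of \eqref{eq:exchange} is at most $C\sqrt\ell\,\|\bar Z\|_\pi$. Since $K\ge c$, we obtain $\ell\|\bar Z\|_\pi^2\le C+C\sqrt{S\ell}\,\|\bar Z\|_\pi$. Hence
\begin{equation}\label{eq:Zbar}
\|\bar Z\|_\pi\le C_S\,\ell^{-1/2}.
\end{equation}

\emph{Step 2.} Let $f\in C^1$ satisfy $\gamma(f)=0$ and $|f'|\le C$. Put $X=\sum b_if(r_i)$ and take $\Phi_i=b_iK_f(r_i)X$. Then
\[
\sum_i\delta_i\Phi_i=X^2+O(1),\qquad\Big|\bar\delta\sum_i\Phi_i\Big|\le C\big(\sqrt\ell\,|\bar ZX|+|X|+1\big).
\]
The right side of \eqref{eq:exchange} is at most $C\|X\|_\pi$. With \eqref{eq:Zbar} this gives $\|X\|_\pi^2\le C+C_S\|X\|_\pi$, that is,
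\begin{equation}\label{eq:clt}
\Big\|\sum_ib_if(r_i)\Big\|_\pi\le C_S\qquad\text{whenever }|b|\le1 .
\end{equation}
The choice $f=V'-\tau(\bar\rho)$, together with \eqref{eq:flat}, proves the second assertion.

\emph{Step 3.} Let $f=1-\tau'(\bar\rho)K$. Since $\gamma(K)$ is the variance of $\gamma$, we have $\gamma(f)=0$. Also $|f'|\le C$, so \eqref{eq:clt} applies to $f$. Moreover $\delta_if(r_i)=Z_i-\tau'(\bar\rho)(r_i-\bar\rho)$. By \eqref{eq:flat} and the boundedness of $\tau''$,
\[
\pi\big(\delta_if(r_i)\big)=e_i+\tau(\rho_i)-\tau(\bar\rho)-\tau'(\bar\rho)(\rho_i-\bar\rho)=e_i+O(1/\ell).
\]
Take $\Phi_i=b_if(r_i)$. Then $\bar\delta\sum\Phi_i=\bar Z\sum b_if(r_i)+O(\ell^{-1/2})$. Combining \eqref{eq:exchange}, \eqref{eq:Zbar} and \eqref{eq:clt}, we get $|\sum b_ie_i|\le C_S\ell^{-1/2}$. The supremum over $|b|\le1$ gives the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
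It remains to prove \eqref{eq:defect} and \eqref{eq:replace}. Proceeding from left to right, divide $\{1,\dots,N\}$ into intervals $\Lambda_n$ whose lengths $\ell_n\ge1$ are maximal subject to $\ell_n^2\D_{\Lambda_n}\le1$. For each interval but the last, let $\D_n^+$ be $\D_{\Lambda_n}$ plus the contribution of the next bond. Maximality means $(\ell_n+1)^2\D_n^+>1$, so
\[
\ell_n^{-1}\le2(\ell_n+1)^{1/3}(\D_n^+)^{2/3}.
\]
Since $\sum\D_n^+\le\D$, H\"older's inequality gives
\[
\Gamma:=\sum_n\ell_n^{-1}\le1+3N^{1/3}\D^{2/3},\qquad\sum_n\ell_n^{1/2}\le N^{3/4}\Gamma^{1/4}.
\]
Summing the two bounds of Lemma \ref{lem:block} over the intervals yields \eqref{eq:defect} and \eqref{eq:replace}.
\end{proof}

\subsubsection{The Relative Entropy and the Free Energy}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
Fix $n$ and stop at the time $\vartheta=T_{n+1}$, with final law $\pi_*=\pi^n_\vartheta$. Let $\hat\sigma=\lceil\sigma\rceil$ and $B=\hat\sigma^{-1}\sum_{i\le\hat\sigma}|\m_i|^2$. Define
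\begin{gather*}
\mathsf H=\frac1N\E H_\vartheta(\pi_*),\qquad\mathsf Q=\frac1N\E\sum_{k\le n}|\h_k|^2,\\
\mathsf D=\sigma\E\int_0^\vartheta\D\,dt,\qquad\mathsf A=\E\int_0^\vartheta\A\,dt,\qquad\mathsf B=\E\int_0^\vartheta B\,dt .
\end{gather*}
By \eqref{eq:energy} and Jensen's inequality,
\begin{equation}\label{eq:moments}
|\m(\pi^0)|^2+\E\int_0^\vartheta|\m|^2dt\le CN,\qquad\E|\m(\pi_*)|^2\le CN(1+\mathsf H).
\end{equation}
Both $\mathsf Q$ and $\mathsf B$ are finite. Steps 1 and 2 show that the other three quantities are finite too.

\emph{Step 1: relative entropy.} Use \eqref{eq:entropy} between observations and Lemma \ref{lem:obs} at each observation. Summing and taking expectations gives
\begin{equation}\label{eq:step1}
\mathsf H+\mathsf D\le C+\varepsilon_S\mathsf Q .
\end{equation}

\emph{Step 2: the defect.} By \eqref{eq:defect} and Young's inequality,
\[
\sigma^{-1}|e|^2\le C_S+C_S(N\sigma^{-5})^{1/3}(\sigma\D)^{2/3}\le\sigma\D+C_S .
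\]
This is the only place where the exponent $1/5$ is needed. Hence
\begin{equation}\label{eq:step2}
\mathsf A\le2\mathsf D+C_S .
\end{equation}

\emph{Step 3: the pinned end.} Apply Lemma \ref{lem:lax} to the pair
\[
\eta=rp,\qquad q=-p^2/2-G(\tau(r)),
\]
which satisfies $c|\uv|^2-C\le-q(\uv)\le C(1+|\uv|^2)$. Let $\chi_i$ rise linearly from $\chi_1=0$ to $\chi_{\hat\sigma+1}=1$, then fall linearly to $\chi_N=0$. Between observations,
\[
\frac d{dt}\frac1N\sum_i\chi_i\rho_iv_i=\sum_{i<N}\nabla\chi_i\,\big(q(\rho_{i+1},v_i)+\tilde J_i\big)+\sum_{1<i<N}\chi_i\mathcal R_i .
\]
We have $\nabla\chi_i=1/\hat\sigma$ for $i\le\hat\sigma$, and $|\nabla\chi_i|\le2/N\le1/\sigma$ otherwise. By \eqref{eq:grad}, the terms containing $q$ sum to at most $-cB+C(1+\D+|\m|^2/N)$. Since $|\tilde J_i|\le C|\m_i|(|e_{i+1}|+\sigma\sqrt{\D_i})$,
\[
\sum_i|\nabla\chi_i||\tilde J_i|\le C\big(B+|\m|^2/N\big)^{1/2}\A^{1/2}.
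\]
The derivative is therefore at most $-cB/2+C(1+\A+|\m|^2/N)$. At the $k$-th observation, the part of the jump of $\sum\chi_i\rho_iv_i$ that is linear in $\h_k$ has mean zero, and the rest is bounded by $|\h_k|^2$. With \eqref{eq:moments} we obtain
\begin{equation}\label{eq:step3}
\mathsf B\le C(1+\mathsf H+\mathsf A+\mathsf Q).
\end{equation}

\emph{Step 4: free energy.} Let $\mathcal E=\sum_i(v_i^2/2+F(\rho_i)-\bar\tau(t)\rho_i)$, so that $|\mathcal E|\le C(N+|\m|^2)$. Between observations, \eqref{eq:mean} and \eqref{eq:grad} give
\begin{align*}
\frac{d\mathcal E}{dt}&=-N\sum_{i=1}^Ne_i(v_i-v_{i-1})-N\sigma\big(\nabla\tau(\rho)\cdot\nabla\alpha+|\nabla v|^2\big)-\bar\tau'\sum_i\rho_i\\
&\ge-N|e_1v_1|-CN\A-C(N+|\m|^2).
\end{align*}
The function $\mathcal E$ is uniformly convex in $\m$ and $\E[\h_k|\Y_{k-1}]=0$. Thus the $k$-th observation increases its expectation by at least $c\,\E|\h_k|^2$. By \eqref{eq:moments},
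\begin{equation}\label{eq:step4}
\mathsf Q\le C(1+\mathsf H+\mathsf A)+C\,\E\int_0^\vartheta|e_1v_1|\,dt .
\end{equation}

\emph{Step 5: conclusion.} Comparing $v_1$ with $v_i$ for $i\le\hat\sigma$ gives $v_1^2\le2B+C\hat\sigma\D\le C(B+\A)$. Since $|e_1|\le C_S$, the last term in \eqref{eq:step4} is at most $\varepsilon(\mathsf B+\mathsf A)+C_S/\varepsilon$ for every $\varepsilon>0$. Insert \eqref{eq:step3} and choose $\varepsilon$ small, independently of $S$, to absorb $\mathsf Q$. Then \eqref{eq:step2} and \eqref{eq:step1} give
\[
\mathsf Q\le C(\mathsf H+\mathsf D)+C_S\le C\varepsilon_S\mathsf Q+C_S .
\]
The constant $C$ does not depend on $S$, so we can fix $S$ with $C\varepsilon_S\le1/2$. Then $\mathsf Q$, and consequently $\mathsf A$, are bounded uniformly in $n$ and $N$. By Lemma \ref{lem:obs}, the expected number of $k\le n$ with $T_k<T$ is at most $2N\mathsf Q/S$. Letting $n\to\infty$, we see that there are almost surely finitely many observations, and \eqref{eq:apriori} follows by monotone convergence.
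\end{proof}

\section{Thermodynamic Consequences}

We prove Theorem \ref{thm:thermo}, still with $\beta=1$. For a trajectory $\uv$ with length $\mathcal L$, let
\[
A(t,\uv)=\int_0^t\bar\tau'(s)\big(\mathcal L(s)-G'(\bar\tau(s))\big)ds .
\]
Denote by $\E_{\rm eq}$ the expectation for the chain started from $\lambda^N_{\bar\tau(0)}$. We need the following form of Jarzynski's identity: for continuous $\Phi\ge0$,
\begin{equation}\label{eq:jar}
\E_{\rm eq}\big[e^{NA(t,\uhat_N)}\Phi(\omega(t))\big]\le\lambda^N_{\bar\tau(t)}(\Phi).
\end{equation}
To see this, replace $\bar\tau$ by a step function and, at each jump from $a$ to $a'$, weight the path by
\[
\frac{d\lambda^N_{a'}}{d\lambda^N_a}=\exp\Big((a'-a)\sum_ir_i-N\big(G(a')-G(a)\big)\Big).
\]
By stationarity, the weighted law at any time is the Gibbs measure at the current tension. As the steps are refined, the paths converge uniformly and the product of the weights tends to $e^{NA(t,\uhat_N)}$. Fatou's lemma gives \eqref{eq:jar}.

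For $g=(g_1,g_2)\in C([0,1])^2$ define
\[
X_g(t,\uv)=A(t,\uv)+\int_0^1\Big(g\cdot\uv(t)-G(\bar\tau(t)+g_1)+G(\bar\tau(t))-\frac{g_2^2}2\Big)dx .
\]
By convex duality, the supremum of $X_g(t,\uv)$ over a countable dense set of functions $g$ is $A(t,\uv)+I_t(\uv(t))$. In \eqref{eq:jar} take $\Phi=\exp(N\int g\cdot\uhat_N\,dx)$. Computing the right side, and applying Jensen's inequality on each block, we get $\E_{\rm eq}\exp(NX_g(t,\uhat_N))\le1$.

Let $\Xi_N=N^{-1}\log(d\mu_0^N/d\lambda^N_{\bar\tau(0)})(\omega(0))$. For the chain started from $\mu_0^N$ it follows that $\E\exp(N(X_g(t,\uhat_N)-\Xi_N))\le1$. Also $\E\exp(-N\Xi_N)\le1$. Therefore
\begin{equation}\label{eq:Xi}
\E\big(X_g(t,\uhat_N)-\Xi_N\big)_+\le\frac1N,\qquad\E(\Xi_N)_-\le\frac1N,\qquad\E\,\Xi_N=\frac{H_0(\mu_0^N)}N\le C .
\end{equation}
Along a further subsequence, $(\uhat_N,\Xi_N)$ converges in law to a pair $(\uv,\Xi)$, where $\uv$ has law $\mathfrak Q$ and $\Xi$ is finite. The functional $\int_0^T(X_g(t,\uv)-\Xi)_+dt$ is continuous on $L^1(Q_T)^2\times\R$, so it vanishes almost surely by \eqref{eq:Xi}. Taking the supremum over $g$, we have almost surely
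\begin{equation}\label{eq:It}
I_t(\uv(t))+A(t,\uv)\le\Xi\qquad\text{for almost every }t .
\end{equation}
Since $A(\cdot,\uv)$ is bounded and $F$ is uniformly convex, $\uv\in L^\infty(0,T;L^2(0,1)^2)$.

Under the additional hypotheses, the first bound in \eqref{eq:Xi} at $t=0$ gives $\Xi\ge I_0(\uv_0)$ almost surely. The other two and Fatou's lemma give $\E\,\Xi\le I_0(\uv_0)$. Hence $\Xi=I_0(\uv_0)$, and \eqref{eq:It} is exactly \eqref{eq:clausius}. \qed

\appendix
\section{Properties of the Stein Kernels}

The following bounds are classical in Stein's method \cite{Stein}. We include the proof because we need constants that are uniform in the tension.

\begin{lem}\label{lem:stein}
Let $U=U_0+U_1$ be smooth, with $c_1\le U_0''\le2c_2$ and $|U_1|+|U_1''|\le2c_2$. Let $\gamma(dy)\propto e^{-U(y)}dy$ have mean $\bar y$. For $f\in C^1(\R)$ with bounded derivative and $\gamma(f)=0$, set
\[
K_f(y)=e^{U(y)}\int_y^\infty f(x)e^{-U(x)}dx ,
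\]
and write $K=K_f$ for $f(y)=y-\bar y$. Then
\[
U'K_f-K_f'=f,\qquad|K_f|+|K_f'|\le C\|f'\|_\infty,\qquad K\ge c,\qquad\gamma(K)=\Var_\gamma(y),
\]
where $c,C>0$ depend only on $c_1,c_2$.
\end{lem}

\begin{proof}
The first identity is immediate. Since $\gamma(f)=0$,
\[
K_f(y)=\frac{e^{U(y)}}{\int e^{-U}}\iint_{z<y<x}\big(f(x)-f(z)\big)e^{-U(x)-U(z)}dx\,dz .
\]
This shows that $|K_f|\le\|f'\|_\infty K$, and that $K$ changes by a bounded factor when $U$ is replaced by $U_0$. When $U=U_0$, the choice $f=U_0'$ gives $K_f=1$, so the same formula yields $c_1K\le1\le2c_2K$. Hence $c\le K\le C$ in general.

The function $K_f'=U'K_f-f$ grows at most linearly and satisfies
\[
(K_f'e^{-U})'=(U''K_f-f')e^{-U},\qquad |U''K_f-f'|\le C\|f'\|_\infty .
\]
Integrate from $y$ to $+\infty$ if $U_0'(y)\ge0$, and from $-\infty$ to $y$ otherwise. In both cases
\[
|K_f'(y)|\le C\|f'\|_\infty\int_0^\infty e^{-c_1x^2/2}dx .
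\]
Finally, multiplying $U'K-K'=y-\bar y$ by $y-\bar y$ and integrating by parts gives $\gamma(K)=\Var_\gamma(y)$.
\end{proof}

For $U(r)=V(r)-ar$ the variance is $G''(a)$. Thus $c\le G''\le C$, and $\tau'=1/G''(\tau)$ is also bounded above and below.

\end{document}
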